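\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dP}{{\mathbb P}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\dQ}{{\mathbb Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The $35$ Cusps of Labs's Sextic, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14J17}
\keywords{sextic surfaces, cusps, dihedral symmetry}

\begin{abstract}
  In 2005, O.~Labs showed by computer algebra that an explicit sextic surface
  with dihedral symmetry has exactly $35$ cusps and is smooth elsewhere.
  We give a short proof of this theorem that needs no computer.
  Thirty of the cusps lie over the intersection points of six lines.
  The remaining singularities are read off from one cubic polynomial in one
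  variable, whose double root gives the last five cusps.
\end{abstract}

\maketitle

\section*{Introduction}

A surface singularity is of type $A_k$ if it is given by $x^{k+1}+y^2+z^2=0$
in suitable analytic coordinates. It is a node for $k=1$ and a cusp for $k=2$.
Let $\mu_{A_2}(d)$ be the largest number of cusps on a surface of degree $d$ in
$\dP^3=\dP^3(\dC)$ whose singularities are rational double points.
Miyaoka \cite{miy} proved that
\begin{equation}\label{eqnMiy}
\mu_{A_2}(d)\le \tfrac14\, d(d-1)^2 \qquad (d\ge4).
\end{equation}

For sextics, a construction going back to Rohn gives $30$ cusps: one subtracts
the cube of a quadratic form from a product of six linear forms, see Barth and
Rams \cite[\S1.1]{br}. Among the surfaces of this kind with the symmetry of a
regular pentagon, Labs \cite{labs35} discovered one with $35$ cusps.
He later reached $36$ cusps with a covering construction that goes back to
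B.~Segre \cite{labsAj}. That construction improves the bound, but it concerns a
different surface.

The only proof we know of the theorem on the $35$-cuspidal surface is the one in
\cite{labs35}. There, the parameters come from the primary decomposition of the
singular locus of a discriminant. A {\sc Singular} script then computes the
total Milnor number of the surface and the Milnor number at one point of each
orbit of singularities.

In this note we prove the same theorem, for the same six parameter values, by
hand. Polar coordinates separate the variables in the equation, so that both the
position and the type of the singularities are governed by one rational function
of one variable (Lemma \ref{lemSing}). What remains is to factor a cubic and to
evaluate this function at three points. The same lemma gives Labs's sextic with
$30$ cusps and $10$ nodes.

The surfaces are due to Labs, and the local argument for the first $30$ cusps is
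the usual one \cite{br}. Restricting a dihedrally symmetric surface to a mirror
plane is also a known device: see Endra\ss{} \cite{endr}, who combines it with
Segre's trick of using equations that are even in a variable, and Labs
\cite{labs35, labs99}. Our contribution is the explicit reduction to a cubic,
which replaces all the machine computations.

\section{The Sextics and their Singularities}

We consider Labs's family $f_{s,t,u}:=p-q^3$, where
\begin{align*}
p &:= z\prod_{j=0}^{4}\Big[\cos\big(\tfrac{2\pi j}{5}\big)x
      +\sin\big(\tfrac{2\pi j}{5}\big)y-z\Big],\\
q &:= s(x^2+y^2)+tz^2+uzw+w^2.
\end{align*}
It is invariant under the rotations of the $(x,y)$-plane by multiples of
$2\pi/5$. With $\xi=x+iy$ and $\eta=x-iy$, we have
\begin{equation}\label{eqnp}
16\,p = z\Big[\tfrac12(\xi^5+\eta^5)-5z(\xi\eta)^2+20z^3\xi\eta-16z^5\Big].
\end{equation}
Indeed, for $(x,y)=(\rho\cos\theta,\rho\sin\theta)$ the bracket vanishes at the
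five values $z=\rho\cos(\theta-2\pi j/5)$, because
$\cos5\phi=16\cos^5\phi-20\cos^3\phi+5\cos\phi$.
(Formula (\ref{eqnp}) agrees with the expansion in \cite{labs35}; the angles
$2\pi j/7$ printed there are a misprint.)

Let $u=0$ and $s\ne0$, and put $c:=t/s$ and $f:=f_{s,t,0}$. On the line $y=w=0$,
in the chart $z=1$, the equation of the surface becomes
$$G(x):=16f(x,0,1,0)=P(x)-16s^3Q(x)^3,$$
where
$$P:=x^5-5x^4+20x^2-16=(x-1)N^2,\qquad N:=x^2-2x-4,\qquad Q:=x^2+c.$$
Since $P'=5x(x-2)N$, the rational function $R:=P/Q^3$ has the derivative
\begin{equation}\label{eqnR}
R'=-\frac{x\,N\,B}{Q^4},
\end{equation}
where $B$ is the cubic
$$B:=6(x-1)N-5(x-2)Q=x^3-8x^2-(5c+12)(x-2).$$

\begin{lemma}\label{lemSing}
Suppose that $c\in\dC\setminus(-\infty,0]$ and $R(0)\ne16s^3$.
Then the singularities of the surface $f=0$ are exactly the following:
\begin{enumerate}
\item[(a)] $30$ cusps on the quadric $q=0$;
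\item[(b)] for each root $x_0$ of $B$ with $R(x_0)=16s^3$, the five rotations of
  the point $(x_0:0:1:0)$. These are of type $A_k$, where $k$ is the
  multiplicity of $x_0$ as a root of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_0+w^2$. By the hypothesis on $c$, the form $q_0=s(x^2+y^2+cz^2)$ has
no zero in $\dP^2(\dR)$.

\emph{Singular points on the quadric.}
Where $q=0$, we have $(x,y,z)\ne0$, $f=p$ and $df=dp$. So the singular points on
the quadric are those lying over a singular point of the plane curve $p=0$. This
curve consists of the line at infinity and five tangents to the unit circle, no
two of them parallel. Hence no three of the six lines are concurrent, and they
meet in $15$ points. These points are real, so $q_0\ne0$ there. Over each of them
the quadric therefore has two points, both with $\partial q/\partial w=2w\ne0$.
At such a point, $q$ and the equations $\ell_1,\ell_2$ of the two lines are local
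coordinates, and $f=e\,\ell_1\ell_2-q^3$ with a unit $e$. This gives $30$ cusps.

\emph{Position of the other singular points.}
At a singular point with $q\ne0$ we have $p\ne0$, so we may take $z=1$. From
$\partial f/\partial w=-6wq^2$ we get $w=0$, and then $(\xi,\eta)\ne(0,0)$
because $G(0)\ne0$. As $q$ involves $\xi$ and $\eta$ only through their product,
(\ref{eqnp}) gives
$$0=\xi\frac{\partial f}{\partial\xi}-\eta\frac{\partial f}{\partial\eta}
   =\tfrac5{32}\,(\xi^5-\eta^5).$$
Thus $\xi/\eta$ is a fifth root of unity. The rotation by $2\pi/5$ multiplies it
by $e^{4\pi i/5}$. So the orbit of our point has length five and contains exactly
one point with $\xi=\eta$. This is a point $(x_0:0:1:0)$ with $G(x_0)=0$.

\emph{Their type.}
The roots of $P$ are real and those of $Q$ are not, so $P$ and $Q$ have no common
root. Hence the roots of $G$ are exactly the solutions of $R=16s^3$, and none of
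$x$, $N$, $Q$ vanishes at such a root $x_0$. By (\ref{eqnR}), $G$ vanishes at
$x_0$ to order $k+1$, where $k\ge0$ is the order of $B$ at $x_0$.
Since $x_0\ne0$, we can use complex polar coordinates $x=\rho\cos\theta$,
$y=\rho\sin\theta$ near $(\rho,\theta)=(x_0,0)$. Then (\ref{eqnp}) gives
$$16f=G(\rho)-\rho^5(1-\cos5\theta)-16w^2\,(3q_0^2+3q_0w^2+w^4),$$
with $q_0=sQ(\rho)\ne0$. The three terms are $(\rho-x_0)^{k+1}$, $\theta^2$ and
$w^2$, each multiplied by a unit, and roots of these units can be absorbed into
the coordinates. So $(x_0:0:1:0)$ is a smooth point if $k=0$, and a singularity
of type $A_k$ otherwise.
\end{proof}

Labs's parameters are given by the two equations
\begin{gather}
2^{15}\cdot3^3\,s^6-2^6\cdot3^3\cdot5\,s^3+5^2=0,\label{eqns}\\
5u^2-20t-2^{11}\cdot3^2\,s^4-80s=0.\label{eqnt}
\end{gather}
For fixed $s$, the second one defines the curve called $C_{3,s}$ in
\cite{labs35}.

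\begin{theorem}[Labs {\cite[Theorem 1]{labs35}}]\label{thm35}
For each of the six roots $s$ of (\ref{eqns}), and for $t$ determined by
(\ref{eqnt}) with $u=0$, the singular locus of the sextic $f_{s,t,0}=0$ consists
of exactly $35$ points, all of type $A_2$.
\end{theorem}

\begin{proof}
Put $\delta:=9-2^{10}\cdot3^2s^3/5$. Then $\delta^2+15$ is $96/25$ times the left
side of (\ref{eqns}), so the parameters satisfy
$$\delta^2=-15,\qquad 16s^3=\frac{5(9-\delta)}{576},\qquad
  c=\frac{\delta-17}{2}.$$
In particular, $c$ is not real. The cubic factors as
$$B=x^3-8x^2+\frac{61-5\delta}{2}\,(x-2)=(x-a)^2(x-b),\qquad
  a:=\frac{7+\delta}{2},\quad b:=1-\delta.$$
At the three points $0$, $a$, $b$ we find:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
x & N & P=(x-1)N^2 & Q\\ \hline
0 & -4 & -16 & \frac12(\delta-17)\\
a & \frac52(\delta-1) & -25(5+3\delta) & 4\delta\\
b & -20 & -400\,\delta & -\frac32(15+\delta)
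\end{array}
$$
Therefore
$$R(a)=\frac{25(5+3\delta)}{960\,\delta}=\frac{5(9-\delta)}{576}=16s^3.$$
Neither $R(0)$ nor $R(b)$ has this value, since
$$|R(a)|^2=\frac{25}{3456},\qquad
  |R(0)|^2=\frac{16^2}{76^3}=\frac{4}{6859},\qquad
  |R(b)|^2=\frac{400^2\cdot15}{540^3}=\frac{100}{6561}.$$
So Lemma \ref{lemSing} applies, and only the double root $a$ contributes to (b).
The surface has $30+5$ cusps and is smooth elsewhere.
\end{proof}

Together with (\ref{eqnMiy}), this gives the estimate stated in \cite{labs35},
whose lower bound was raised to $36$ in \cite{labsAj}:

\begin{corollary}
$35\le\mu_{A_2}(6)\le37$.
\end{corollary}

The additional cusp in the plane $y=0$ is $(a:0:1:0)$, where
$a=8-2^9\cdot3^2s^3/5$. In \cite{labs35} this coordinate is printed with $2^7$ in
place of $2^9$.

Labs's second surface comes from two simple roots of $B$ at which $R$ takes the
same value.

\begin{theorem}[Labs {\cite[Theorem 3]{labs35}}]\label{thm3010}
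For $s=\sqrt[3]{5}/12$ and $t=4s$, the singular locus of the sextic
$f_{s,t,0}=0$ consists of $30$ cusps and $10$ nodes. After the substitution
$w\mapsto iw$, the equation and all $40$ singular points are real.
\end{theorem}

\begin{proof}
Here $c=4$, $16s^3=5/108$ and $B=(x+4)(x^2-12x+16)$. We have
$R(0)=R(-4)=-1/4$. At the two remaining roots $x=6\pm2\sqrt5$ of $B$,
$$N=10(x-2),\qquad Q=12(x-1),\qquad 5(x-2)^2=4(x-1)^2,$$
so $R=\frac{100}{12^3}\cdot\frac45=\frac5{108}$. Lemma \ref{lemSing} gives $30$
cusps and $10$ nodes. The nodes are real and lie in $w=0$. The cusps have real
coordinates $x,y,z$ and satisfy $w^2=-q_0<0$.
\end{proof}

The substitution is not mentioned in \cite{labs35}. It is needed because $q$ is
positive definite for these parameters.

\section{Concluding Remarks}

The cubic $B$ also lets one find the parameters of Theorem \ref{thm35} by hand.
For every $c$,
$$(x-2)B'-B=2x\,(x^2-7x+16).$$
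So a nonzero double root of $B$ must be $a=\frac12(7\pm\sqrt{-15})$. The
conditions $B(a)=0$ and $16s^3=R(a)$ then determine $c$ and $s^3$. Thus, among
the surfaces covered by Lemma \ref{lemSing}, those of Theorem \ref{thm35} are
the only ones with more than $30$ cusps.

Nothing is lost by taking $u=0$. The substitution $w\mapsto w-uz/2$ turns
$f_{s,t,u}$ into $f_{s,t-u^2/4,0}$, and (\ref{eqnt}) involves $t$ and $u$ only
through $t-u^2/4$. For each root $s$ of (\ref{eqns}), all points of the curve
$C_{3,s}$ therefore give projectively equivalent sextics with exactly $35$ cusps.

\end{document}
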